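\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repmain}{Theorem \ref{main}}
\newtheorem*{repclass}{Theorem \ref{classification}}
\newtheorem*{rephigher}{Theorem \ref{higher}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rk}{rk}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sExt}{\mathcal{E}xt}
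\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Geo}{\mathrm{Stab}^{\mathrm{Geo}}}
\newcommand{\mm}{\mathfrak{m}}

\title{Stability conditions on irregular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which skyscraper sheaves on a smooth projective surface can be destabilised by a Bridgeland stability condition. If the surface is irregular, we show that a point lying on no smooth rational curve is stable for every locally finite stability condition. Consequently, an irregular surface has only geometric stability conditions if and only if it contains no smooth rational curve. In that case the whole stability manifold is described by the Le Potier function and is contractible. For irregular surfaces, this settles the problem raised by Fu, Li and Zhao of deciding when non-geometric stability conditions exist. On an arbitrary surface, we show that a numerical stability condition with one stable point has all points stable away from the smooth rational curves. We also obtain a result in any dimension for Albanese fibres of dimension one.
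\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To a smooth projective variety $X$ over $\C$, Bridgeland \cite{Bri07} attaches a complex manifold $\Stab(X)$ of stability conditions on $\Db(X)$. Its most accessible part is the set $\Geo(X)$ of \emph{geometric} stability conditions, for which every skyscraper sheaf $\OO_x$ is stable. Wall-crossing from there can only reach the components meeting $\Geo(X)$, and $\Stab(X)$ may have infinitely many components \cite{Nor26,OY26}. To determine all of $\Stab(X)$, one needs an argument that applies to an arbitrary stability condition.

In this article, we give such an argument for surfaces. From a stable object destabilising $\OO_x$ we build a tower of sheaves that is rigid in the limit. The existence of this tower forces either $H^1(X,\OO_X)=0$ or a smooth rational curve through $x$.

\subsection{Geometric stability conditions and rational curves}

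Fu, Li and Zhao proved that $\Stab(X)=\Geo(X)$ when the Albanese morphism of $X$ is finite, and asked about the converse \cite[Theorem 1.1, Question 4.11]{FLZ22}. Dell showed that $\Geo(X)$ is a connected component for free abelian quotients of surfaces with finite Albanese morphism. She asked which geometric properties of $X$ govern the existence of non-geometric stability conditions, should the converse fail \cite[Theorem 3.10, Section 1.4]{Del25}. It does fail, by work of Dutta and Vilches \cite{DV26}.

Our main result applies to one point at a time. Write $q(X)=h^1(X,\OO_X)$.

\begin{repmain}
Let $X$ be a surface, let $\sigma$ be a locally finite stability condition on $\Db(X)$, and let $x\in X$ be a point lying on no smooth rational curve. Suppose that one of the following holds:
\begin{enumerate}
\item $q(X)>0$;
\item $\sigma$ is numerical, and at least one skyscraper sheaf is $\sigma$-stable.
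\end{enumerate}
Then $\OO_x$ is $\sigma$-stable.
\end{repmain}

Neither case requires the support property, and in the first case the central charge plays no role. Together with known constructions, this answers the question above for every irregular surface.

\begin{repclass}
For a surface $X$ with $q(X)>0$, the following are equivalent:
\begin{enumerate}
\item $X$ contains no smooth rational curve;
\item every locally finite stability condition on $\Db(X)$ is geometric;
\item $\Stab(X)=\Geo(X)$;
\item $\Geo(X)$ is a connected component of $\Stab(X)$.
\end{enumerate}
If these hold, then $\Stab(X)$ is contractible, and there is a homeomorphism
\[
\Stab(X)\cong\C\times\{(H,B,\alpha,\beta)\in\mathrm{Amp}_\R(X)\times\mathrm{NS}_\R(X)\times\R^2:\alpha>\Phi_{X,H,B}(\beta)\}.
\]
\end{repclass}

Here $\Phi_{X,H,B}$ is the twisted Le Potier function of \cite[Definition 5.8]{Del25}. Note that (1) allows rational curves with nodes, cusps or worse singularities.

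\begin{example}[Fibrations]
Let $X$ be a surface fibred over a curve of positive genus, with general fibre of positive genus. Suppose every fibre is irreducible; it may be multiple or arbitrarily singular. By adjunction, the reduction of each fibre has positive arithmetic genus. Every rational curve lies in a fibre, so Theorem~\ref{classification}(1) holds.
\end{example}

\begin{example}[Free quotients]
Free quotients of the ball or of the bidisc contain no rational curves. The theorem therefore applies to all irregular ones. These include the irregular surfaces $(C_1\times C_2)/G$, where $g(C_i)\geq2$ and $G$ is any finite group acting freely. When $q=1$, the Albanese morphism is not finite.
\end{example}

\subsection{Regular surfaces}

The hypothesis $q(X)>0$ cannot be dropped. A K3 surface of Picard rank one has no smooth rational curves, but it has non-geometric stability conditions \cite{Bri08}. For regular surfaces without smooth rational curves, Theorem~\ref{main} gives a dichotomy: for each $\sigma\in\Stab(X)$, either all points are stable or none is.

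We do not determine which regular surfaces realise the second alternative. In particular, we do not settle whether Beauville-type surfaces have connected stability manifold \cite[Question 6.1]{Del25}. Corollary~\ref{regular} gives restrictions on any further component.

\subsection{Higher dimensions}

A simpler version of the argument works in all dimensions.

\begin{rephigher}
Let $X$ be a variety and let $x\in X$. Suppose that the Albanese fibre through $x$ has dimension at most one, and that no rational curve passes through $x$. Then $\OO_x$ is stable for every $\sigma\in\Stab(X)$.
\end{rephigher}

\subsection{Related works}

The closest earlier results are \cite[Theorem 1.1]{FLZ22} and \cite[Theorems B and C]{DV26}. Dutta and Vilches prove that $\Stab(X)=\Geo(X)$ in two situations:
\begin{itemize}
\item $X$ is a smooth family of curves of positive genus over a base with finite Albanese morphism;
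\item $X$ is a surface fibred over a curve of positive genus, and all fibres are integral of arithmetic genus one.
\end{itemize}
The first is contained in Theorem~\ref{higher} and the second in Theorem~\ref{classification}. They also report an alternative proof for bielliptic surfaces by Dell. Their arguments use either the smoothness of a fibre or the 2-Calabi--Yau property of the category supported on it. Both are unavailable for a general singular fibre, or for a curve contracted by a generically finite Albanese morphism.

The description of $\Geo(X)$ in Theorem~\ref{classification} is due to Dell \cite[Theorem 5.10]{Del25}, and its contractibility to Rekuski \cite{Rek23}. The non-geometric stability conditions needed for the converse direction come from \cite{TX22,Uch21,DV26}. The new implication is (1)$\Rightarrow$(2).

Several of our ingredients have precedents. Extremal factors of skyscraper sheaves are studied on K3 surfaces in \cite{Bri08,HMS08,BB17}, where their rigidity comes from Mukai's lemma. Lemma~\ref{lift} is a form of the observation that, on a surface, extensions between cohomology sheaves contribute to extensions between complexes \cite{BM01,IU05}. Iterated universal extensions are standard in non-commutative deformation theory; see \cite{Kaw18}.

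\subsection{Notation}

Varieties and surfaces are smooth, connected and projective over $\C$. Points are closed.

\medskip
\begin{center}
\begin{tabular}{rl}
$\Stab(X)$ & numerical stability conditions with the full support property\\
$\Geo(X)$ & the subset where all $\OO_x$ are stable\\
$\HH^i(E)$ & the $i$th cohomology sheaf of $E\in\Db(X)$\\
$\D^{\leq i},\D^{\geq i},\tau^{\leq i},\tau^{\geq i}$ & the standard $t$-structure and its truncations\\
$E|_x$ & the derived fibre $E\otimes^{\mathbf L}\C(x)$\\
$\hom(E,F)$ & $\dim\Hom(E,F)$
\end{tabular}
\end{center}

\section{Extremal factors of skyscraper sheaves}

We fix notation for the two extremal factors of a skyscraper sheaf. We then use the upper one to construct a tower of sheaves.

\subsection{Review: locally finite stability conditions}

Let $X$ be a variety, and let $\sigma=(\PP,Z)$ be a locally finite stability condition in the sense of \cite[Definition 5.7]{Bri07}. Every element of $\Stab(X)$ is locally finite. Each $\PP(\phi)$ is an abelian category of finite length. It is closed under extensions in $\Db(X)$, and its simple objects are the stable objects of phase $\phi$. A stable object $S$ has $\End(S)=\C$. We write $\phi^+(E)$ and $\phi^-(E)$ for the largest and smallest phases of the Harder--Narasimhan (HN) factors of $E$.

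For $E\in\Db(X)$ and $x\in X$, we have
\begin{equation}\label{fibres}
\Hom(E,\OO_x[i])\cong H^{-i}(E|_x)^\vee,\qquad
\Hom(\OO_x,E[i])\cong H^{i-\dim X}(E|_x).
\end{equation}

\begin{notation}\label{SB}
Fix $x\in X$. Let $S$ be a stable subobject of the first HN factor of $\OO_x$, and let $B$ be a stable quotient of the last one, taken in the respective categories $\PP(\phi)$. Thus $\phi(S)=\phi^+(\OO_x)$ and $\phi(B)=\phi^-(\OO_x)$, and there are non-zero morphisms $S\to\OO_x$ and $\OO_x\to B$. Let $\ell$ be the length of the first HN factor.
\end{notation}

\begin{lemma}\label{extremal}\leavevmode
\begin{enumerate}
\item If $\OO_x$ is not stable, then $\Hom(S,B)=0$.
\item We have $\Hom(\OO_x,B[i])=0$ for $i<0$.
\item Every $T\in\PP(\phi(S))$ lies in $\D^{\leq0}$ near $x$, and $\Hom(T,\OO_x)=\Hom(\HH^0(T),\OO_x)$. In particular, $x\in\Supp\HH^0(S)$.
\item If $T$ is an iterated self-extension of $S$ with $\hom(T,S)=1$, then $\hom(T,\OO_x)\leq\ell$.
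\end{enumerate}
\end{lemma}

\begin{proof}
If $\Hom(S,B)\neq0$, then $\OO_x$ is semistable and $S\cong B$. The composite $\OO_x\twoheadrightarrow B\cong S\hookrightarrow\OO_x$ is non-zero, hence invertible. So $\OO_x\cong S$ is stable, which proves (1). Part (2) follows by comparing phases.

Likewise $\Hom(T,\OO_x[i])=0$ for $i<0$ in (3). By \eqref{fibres}, the minimal free complex representing $T$ at $x$ lies in degrees $\leq0$. This proves (3).

In (4), every morphism $T\to\OO_x$ factors through the first HN factor. If $S'$ is one of its $\ell$ Jordan--H\"older factors, then $\hom(T,S')$ equals $1$ when $S'\cong S$ and $0$ otherwise. The bound follows.
\end{proof}

\subsection{Lifting extensions of cohomology sheaves}

For the rest of this section, $X$ is a surface. Since $\Ext^i$ between coherent sheaves vanishes for $i\geq3$,
\begin{equation}\label{dimtwo}
\Hom(\D^{\geq a},\D^{\leq a-3})=0\quad\text{for all }a.
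\end{equation}

Call $\alpha\colon T\to S[1]$ a \emph{ghost} if it induces zero on all cohomology sheaves. In that case the triangle $S\to T'\to T\xrightarrow{\alpha}S[1]$ gives a short exact sequence
\[
0\to\HH^0(S)\to\HH^0(T')\to\HH^0(T)\to0.
\]
Denote its class by $e(\alpha)$. Given $f\colon T_1\to T$ and $g\colon S\to S_1$, completing to morphisms of triangles shows that
\begin{equation}\label{natural}
e(g[1]\circ\alpha\circ f)=\HH^0(g)[1]\circ e(\alpha)\circ\HH^0(f).
\end{equation}

\begin{lemma}\label{lift}
For any $T,S\in\Db(X)$, every $\xi\in\Ext^1(\HH^0(T),\HH^0(S))$ equals $e(\alpha)$ for some ghost $\alpha\colon T\to S[1]$.
\end{lemma}

\begin{proof}
The obstruction to lifting $\xi$ to a morphism $\HH^0(T)\to(\tau^{\leq0}S)[1]$ lies in
\[
\Hom\big(\HH^0(T),(\tau^{\leq-1}S)[2]\big).
\]
The obstruction to extending such a lift along $\HH^0(T)\to\tau^{\geq0}T$ lies in
\[
\Hom\big((\tau^{\geq1}T)[-1],(\tau^{\leq0}S)[1]\big).
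\]
Both groups vanish by \eqref{dimtwo}. We obtain $\eta\colon\tau^{\geq0}T\to(\tau^{\leq0}S)[1]$, which is a ghost for degree reasons. Let $\alpha$ be the composite
\[
T\to\tau^{\geq0}T\xrightarrow{\eta}(\tau^{\leq0}S)[1]\to S[1].
\]
By \eqref{natural}, $e(\alpha)=e(\eta)=e(\xi)=\xi$.
\end{proof}

\subsection{The tower of an extremal factor}

\begin{definition}
A \emph{rigid tower} is a sequence of surjections $\cdots\to F_3\to F_2\to F_1$ of coherent sheaves, all with the same set-theoretic support, such that
\[
\varinjlim_m\Ext^1(F_m,F_n)=0\quad\text{for every }n.
\]
It is \emph{bounded at} $x$ if the dimensions of the fibres $F_n\otimes\C(x)$ are bounded.
\end{definition}

\begin{proposition}\label{tower}
Let $S$ be as in Notation~\ref{SB}. There is a rigid tower with $F_1=\HH^0(S)$ which is bounded at $x$.
\end{proposition}

\begin{proof}
Put $F=\HH^0(S)$. We construct iterated self-extensions $T_n$ of $S$ with $\hom(T_n,S)=1$, and set $F_n=\HH^0(T_n)$. Start with $T_1=S$.

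Given $T_n$, choose a basis $\xi_1,\dots,\xi_d$ of $\Ext^1(F_n,F)$. Lift it to ghosts $\alpha_i\colon T_n\to S[1]$ by Lemma~\ref{lift}. Define $T_{n+1}$ by the triangle
\[
S^{\oplus d}\to T_{n+1}\to T_n\xrightarrow{(\alpha_i)}S^{\oplus d}[1].
\]
By \eqref{natural}, $e(\sum c_i\alpha_i)=\sum c_i\xi_i$, so the $\alpha_i$ are linearly independent. The connecting map $\Hom(S^{\oplus d},S)\to\Ext^1(T_n,S)$ is therefore injective, and $\hom(T_{n+1},S)=1$.

On cohomology sheaves we get the universal extension
\[
0\to F^{\oplus d}\to F_{n+1}\to F_n\to0.
\]
Hence $\Ext^1(F_n,F)\to\Ext^1(F_{n+1},F)$ is zero. The half exact functor $\varinjlim_m\Ext^1(F_m,-)$ thus vanishes on $F$, and so on each iterated self-extension $F_n$. All $F_n$ have the same support as $F$. Finally, $\dim F_n\otimes\C(x)=\hom(T_n,\OO_x)\leq\ell$ by Lemma~\ref{extremal}(3) and (4).
\end{proof}

\section{The support of a bounded rigid tower}

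Every coherent sheaf is the first term of a rigid tower. We now show that boundedness at a single point strongly restricts the support. Throughout this section, $X$ is a surface, and $(F_n)$ is a rigid tower with support $W$ which is bounded at a point $x\in W$.

\subsection{Towers of positive rank}

\begin{proposition}\label{fullsupport}
If $W=X$, then $q(X)=0$.
\end{proposition}

\begin{proof}
The ranks of the $F_n$ are non-decreasing and bounded. Fix $n$ from which they are constant. The sheaves $F_m$ with $m\geq n$ then have a common double dual $E$. It is locally free of rank $r>0$, and $\sHom(F_m,E)=\sEnd(E)$.

Let $\zeta\in H^1(X,\OO_X)$. The class $\zeta\cdot\mathrm{id}\in\Ext^1(F_n,F_n)$ vanishes in $\Ext^1(F_m,F_n)$ for some $m$, and hence in $\Ext^1(F_m,E)$. There it is the image of $\zeta\cdot\mathrm{id}_E$ under the injection
\[
H^1(X,\sEnd(E))=H^1(X,\sHom(F_m,E))\hookrightarrow\Ext^1(F_m,E).
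\]
So $\zeta\cdot\mathrm{id}_E=0$, and taking traces gives $r\zeta=0$.
\end{proof}

\subsection{Towers supported on curves}

For a curve $C\subset W$, we would like to argue in the same way with a trace valued in $\OO_C$. A torsion-free sheaf on a singular curve only has a trace valued in the normalisation, which would show no more than that $C$ is rational. The key point is that rigidity produces a vector bundle on $C$ itself.

\begin{proposition}\label{curvesupport}
Let $C$ be a one-dimensional irreducible component of $W$ containing $x$, with its reduced structure. Then $C$ is a smooth rational curve.
\end{proposition}

\begin{proof}
Since $X$ is irreducible, $\dim W=1$.

\smallskip
\emph{Step 1. We may assume that every $F_n$ is pure of dimension one.}
Let $t_n\subset F_n$ be the largest subsheaf of finite length, and let $\overline F_n=F_n/t_n$. By Serre duality, $\Ext^2(\overline F_m,t_n)=0$. So any $\xi\in\Ext^1(\overline F_m,\overline F_n)$ lifts to $\Ext^1(\overline F_m,F_n)$. By rigidity, $\xi$ then vanishes in $\Ext^1(F_{m'},\overline F_n)$ for some $m'\geq m$. The map
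\[
\Ext^1(\overline F_{m'},\overline F_n)\to\Ext^1(F_{m'},\overline F_n)
\]
is injective because $\Hom(t_{m'},\overline F_n)=0$. Hence $(\overline F_n)$ is a rigid tower. It is bounded at $x$, and $C$ is still a component of its support.

\smallskip
\emph{Step 2. A sheaf on $C$.}
Let $G_n$ be the quotient of $F_n\otimes\OO_C$ by its largest subsheaf of finite length. These are non-zero torsion-free sheaves on $C$, with surjections $G_{n+1}\to G_n$. Their ranks are at most $\dim F_n\otimes\C(x)$, so the sequence is eventually constant. Fix $n$ such that $G_m=G_n=:G$ for all $m\geq n$. Every local homomorphism $F_m\to F_n$ induces an endomorphism of $G$.

\smallskip
\emph{Step 3. Lifting endomorphisms from a transverse slice.}
Let $p\in C$ be any point. Choose local coordinates $u,v$ at $p$ such that $\{u=0\}$ meets $W$ only in $p$ locally. Put $R=\widehat\OO_{X,p}=\C[[u,v]]$, with maximal ideal $\mm$. Let $M_m$ be the completed stalk of $F_m$ at $p$. By purity, $u$ is a non-zero-divisor on $M_n$, and $N=M_n/uM_n$ is a $\C[[v]]$-module of finite length.

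Let $h\in\End(N)$. We claim that for some $m\geq n$, the composite $M_m\to N\xrightarrow{h}N$ lifts to a homomorphism $\widetilde h\colon M_m\to M_n$.

For $m=n$, the obstruction is a class $\delta\in\Ext^1_R(M_n,M_n)$ killed by $u$. It is also killed by the annihilator of $M_n$, and hence by a power of $\mm$. So $\delta$ is a global section of $\sExt^1(F_n,F_n)$ supported at $p$. As $\dim W=1$, we have $H^2(X,\sHom(F_n,F_n))=0$. This section therefore comes from $\Ext^1(F_n,F_n)$. By rigidity, its pullback to some $F_m$ vanishes, which proves the claim.

\smallskip
\emph{Step 4. The sheaf $G$ is locally free on $C$.}
Keep the notation of Step 3. Let $\widehat G$ be the completed stalk of $G$ at $p$. Then $V=\widehat G/\mm\widehat G$ is a quotient of $N/vN=M_n/\mm M_n$. Write
\[
N=\bigoplus_{i=1}^k\big(\C[[v]]/v^{a_i}\big)e_i,\qquad a_1\geq\dots\geq a_k>0.
\]
For $i\leq j$, there is an endomorphism $h_{ij}$ of $N$ sending $e_i$ to $e_j$ and the other generators to zero. A lift $\widetilde h_{ij}$ from Step 3 induces an endomorphism $g_{ij}$ of $\widehat G$. The surjection $N/vN\to V$ intertwines $h_{ij}$ and $g_{ij}$. Its kernel is thus preserved by all the $h_{ij}$, so it is spanned by $e_{s+1},\dots,e_k$ for some $s\geq1$. In other words, $e_1,\dots,e_s$ is a basis of $V$, and for $i\leq j\leq s$ the map $g_{ij}$ acts on $V$ as the matrix unit $e_i\mapsto e_j$.

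The algebra $\End(\widehat G)$ is finite over the complete local ring $R$. By Nakayama's lemma, the kernel of $\End(\widehat G)\to\End(V)$ lies in its Jacobson radical. We can therefore lift the orthogonal idempotents $g_{ii}|_V$. This gives
\[
\widehat G=L_1\oplus\dots\oplus L_s,\qquad L_i/\mm L_i=\C e_i.
\]
The component $L_i\to L_s$ of $g_{is}$ is surjective, again by Nakayama's lemma. Since $\widehat G$ has no non-zero submodule of finite length, $L_s$ is non-zero at the generic point of some analytic branch of $C$ at $p$. Every $L_i$ is then non-zero there, so
\[
\rk G\geq s=\dim G\otimes\C(p).
\]
As $C$ is integral, $G$ is free at $p$.

\smallskip
\emph{Step 5. The trace.}
By Steps 2 and 4, for $m\geq n$ there are compatible morphisms
\[
\sHom(F_m,F_n)\to\sEnd(G)\xrightarrow{\mathrm{tr}}\OO_C.
\]
They are surjective, because the projection $F_m\to F_n$ maps to the non-zero constant $\rk G$. Their kernels are supported on $W$, so they induce surjections on $H^1$. Hence $H^1(C,\OO_C)$ is a quotient of
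\[
\varinjlim_mH^1(X,\sHom(F_m,F_n))\subset\varinjlim_m\Ext^1(F_m,F_n)=0.
\]
An integral projective curve of arithmetic genus zero is isomorphic to $\mathbf P^1$.
\end{proof}

\section{Stability of skyscraper sheaves}

The last two sections control the components of $\Supp\HH^0(S)$ of positive dimension through $x$. We first treat the remaining case, in which $x$ is isolated in this support.

\subsection{Isolated points}

\begin{lemma}\label{isolated}
Let $X$ be a variety, and let $S,B$ be as in Notation~\ref{SB}. Suppose that $\OO_x$ is not stable and that $x$ is an isolated point of $\Supp\HH^0(S)$.
\begin{enumerate}
\item The object $B$ does not lie in $\D^{\geq-1}$ on any neighbourhood of $x$.
\item If $X$ is a surface, then $\HH^{-1}(S)$ and $\HH^{-2}(B)$ have positive rank.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the direct summand of $\HH^0(S)$ supported at $x$. By Lemma~\ref{extremal}(3), $x$ is isolated in the support of $\tau^{\geq0}S$, and $Q$ is a direct summand of $\tau^{\geq0}S$. We obtain a triangle $S\to Q\to N\to S[1]$. Near $x$, we have $N\in\D^{\leq-2}$ and $\HH^{-2}(N)\cong\HH^{-1}(S)$.

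Choose a surjection $Q\to\OO_x$ with kernel $K$. By Lemma~\ref{extremal}(2), $\Hom(K[1],B)=0$. So the composite $g\colon Q\to\OO_x\to B$ is non-zero. By Lemma~\ref{extremal}(1), $g$ factors through a morphism $N\to B$. Since $Q$ is supported at $x$, the morphism $g$ stays non-zero on every neighbourhood of $x$. The same is then true of $N\to B$, which proves (1).

Now let $X$ be a surface. By \eqref{fibres} and Lemma~\ref{extremal}(2), $B$ is represented near $x$ by a complex of free sheaves in degrees $\geq-2$. In particular, $\HH^{-2}(B)$ is torsion-free near $x$. A morphism from $\D^{\leq-2}$ to $\D^{\geq-2}$ is determined by its effect on $\HH^{-2}$. So there is a non-zero morphism $\HH^{-1}(S)\to\HH^{-2}(B)$ near $x$. Its image is torsion-free, which proves (2).
\end{proof}

\subsection{Duality and the main theorem}

Let $X$ be a surface. The anti-equivalence $\DD=\mathbf R\sHom(-,\OO_X)[2]$ fixes every skyscraper sheaf, and
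\begin{equation}\label{dualrank}
\rk\HH^i(\DD E)=\rk\HH^{-2-i}(E).
\end{equation}
It takes $\sigma$ to a locally finite stability condition $\sigma^\vee$, with slicing $\PP^\vee(\phi)=\DD\PP(-\phi)$ and central charge $\overline{Z\circ\DD}$. For $\sigma^\vee$, the objects $\DD B$ and $\DD S$ play the roles of $S$ and $B$, respectively.

\begin{proposition}\label{alternatives}
Let $X$ be a surface. Suppose that $\OO_x$ is not stable and that $x$ lies on no smooth rational curve. Then at least one of \textup{(a), (b)} holds, and at least one of \textup{(a$'$), (b$'$)} holds:
\begin{align*}
&\textup{(a)}\ \ \rk\HH^0(S)>0; &&\textup{(b)}\ \ \rk\HH^{-1}(S)>0\text{ and }\rk\HH^{-2}(B)>0;\\
&\textup{(a$'$)}\ \ \rk\HH^{-2}(B)>0; &&\textup{(b$'$)}\ \ \rk\HH^{-1}(B)>0\text{ and }\rk\HH^0(S)>0.
\end{align*}
\end{proposition}

\begin{proof}
The support of $\HH^0(S)$ contains $x$ by Lemma~\ref{extremal}(3). By Propositions~\ref{tower} and~\ref{curvesupport}, it has no one-dimensional component through $x$. If it is all of $X$, then (a) holds. Otherwise $x$ is isolated in it, and Lemma~\ref{isolated}(2) gives (b). Applying this to $\sigma^\vee$ and using \eqref{dualrank} gives (a$'$) or (b$'$).
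\end{proof}

\begin{theorem}\label{main}
Let $X$ be a surface, let $\sigma$ be a locally finite stability condition on $\Db(X)$, and let $x\in X$ be a point lying on no smooth rational curve. Suppose that one of the following holds:
\begin{enumerate}
\item $q(X)>0$;
\item $\sigma$ is numerical, and at least one skyscraper sheaf is $\sigma$-stable.
\end{enumerate}
Then $\OO_x$ is $\sigma$-stable.
\end{theorem}

\begin{proof}
Suppose that $\OO_x$ is not stable, so that Proposition~\ref{alternatives} applies.

(1) One of $\HH^0(S)$ and $\HH^0(\DD B)$ has positive rank. Proposition~\ref{tower}, applied to $\sigma$ or to $\sigma^\vee$, gives a rigid tower with support $X$ which is bounded at $x$. By Proposition~\ref{fullsupport}, $q(X)=0$. This is a contradiction.

(2) Let $\OO_w$ be stable of phase $\phi$. Suppose $E$ is stable and $\rk\HH^i(E)>0$. By semicontinuity, $H^i(E|_w)\neq0$. So \eqref{fibres} gives non-zero morphisms $E\to\OO_w[-i]$ and $\OO_w\to E[i+2]$. Since $E$ is not a shift of $\OO_w$,
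\begin{equation}\label{phases}
\phi-i-2<\phi(E)<\phi-i.
\end{equation}
In case (b), this gives $\phi<\phi(B)\leq\phi(S)<\phi+1$. In case (b$'$), it gives $\phi-1<\phi(B)\leq\phi(S)<\phi$. In both cases, the central charges of all HN factors of $\OO_x$ lie strictly on one side of the line $\R\cdot Z(\OO_w)$. This is impossible, because $Z(\OO_x)=Z(\OO_w)$.

So (a) and (a$'$) hold. Now \eqref{phases} gives $\phi(S)<\phi<\phi(B)$, which contradicts $\phi(S)\geq\phi(B)$.
\end{proof}

\section{Applications}

\subsection{The stability manifold of an irregular surface}

We use the following known results. In each, $X$ is a surface.
\begin{enumerate}
\item[(i)] The space $\Geo(X)$ is homeomorphic to the product in Theorem~\ref{classification} \cite[Theorem 5.10]{Del25}, and it is contractible \cite[Theorem A]{Rek23}.
\item[(ii)] Let $C\subset X$ be a smooth rational curve with $C^2<0$. Then the boundary of $\Geo(X)$ in $\Stab(X)$ contains a stability condition for which $\OO_x$ is strictly semistable for all $x\in C$ \cite[Lemma 7.2]{TX22}; see also \cite[Section 1.4]{Del25}.
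\item[(iii)] If $X$ is a $\mathbf P^1$-bundle over a curve of positive genus, then $\Stab(X)$ is connected and differs from $\Geo(X)$ \cite[Theorem D]{DV26}; see also \cite{Uch21}.
\end{enumerate}

\begin{theorem}\label{classification}
For a surface $X$ with $q(X)>0$, the following are equivalent:
\begin{enumerate}
\item $X$ contains no smooth rational curve;
\item every locally finite stability condition on $\Db(X)$ is geometric;
\item $\Stab(X)=\Geo(X)$;
\item $\Geo(X)$ is a connected component of $\Stab(X)$.
\end{enumerate}
If these hold, then $\Stab(X)$ is contractible, and there is a homeomorphism
\[
\Stab(X)\cong\C\times\{(H,B,\alpha,\beta)\in\mathrm{Amp}_\R(X)\times\mathrm{NS}_\R(X)\times\R^2:\alpha>\Phi_{X,H,B}(\beta)\}.
\]
\end{theorem}

\begin{proof}
Theorem~\ref{main} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. By (i), condition (3) implies (4) and the last assertion.

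It remains to show that (4) fails when $X$ contains a smooth rational curve $C$. The Albanese morphism is non-constant and contracts $C$, so $C^2\leq0$. If $X$ contains a smooth rational curve of negative self-intersection, then (4) fails by (ii). Otherwise $X$ is minimal and $C^2=0$. Then $X$ is a $\mathbf P^1$-bundle over a curve of genus $q(X)$, and (4) fails by (iii).
\end{proof}

\begin{corollary}
Let $X$ be an irregular surface which is not birationally ruled, and let $x\in X$. Then $\OO_x$ is stable for all $\sigma\in\Stab(X)$ if and only if $x$ lies on no smooth rational curve.
\end{corollary}

\begin{proof}
Every smooth rational curve on $X$ has negative self-intersection. Apply Theorem~\ref{main} and (ii).
\end{proof}

\subsection{Regular surfaces}

A \emph{Beauville-type surface} is a free quotient $(C_1\times C_2)/G$ with $g(C_i)\geq2$ and $p_g=q=0$.

\begin{corollary}\label{regular}
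Let $X$ be a surface without smooth rational curves, and let $\sigma\in\Stab(X)$.
\begin{enumerate}
\item Either $\sigma$ is geometric, or no skyscraper sheaf is $\sigma$-stable.
\item Suppose $X$ is a Beauville-type surface with $G$ abelian. Then $\sigma$ is geometric if and only if it is fixed by $-\otimes L$ for some torsion line bundle $L$ with $H^1(X,L)\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem~\ref{main}(2).

For (2), the pushforward of $\OO_{C_1\times C_2}$ is a sum of torsion line bundles. At least one of them has non-zero $H^1$. All of them fix every geometric stability condition \cite[Theorem 3.10]{Del25}.

Conversely, suppose that $L$ fixes $\sigma$, and let $X'\to X$ be the connected cyclic \'etale cover defined by $L$. By \cite[Theorem 3.3]{Del25}, $\sigma$ corresponds to a stability condition $\sigma'$ on $X'$, and $\sigma$ is geometric if and only if $\sigma'$ is. We have $q(X')\geq h^1(X,L)>0$. Moreover $X'$ has no rational curves, since $X$ has none. So $\sigma'$ is geometric by Theorem~\ref{main}.
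\end{proof}

\subsection{Albanese fibres of dimension one}

The proof of Lemma~\ref{lift} needs dimension two. In higher dimensions we use only locally split extensions, and so we see only the normalisation of a curve.

\begin{theorem}\label{higher}
Let $X$ be a variety and let $x\in X$. Suppose that the Albanese fibre through $x$ has dimension at most one, and that no rational curve passes through $x$. Then $\OO_x$ is stable for every $\sigma\in\Stab(X)$.
\end{theorem}

\begin{proof}
Suppose not, and let $S,B$ be as in Notation~\ref{SB}. The HN and Jordan--H\"older factors of an object supported on an Albanese fibre are supported on that fibre; see \cite[Proposition 3.1]{LMPSZ} and \cite[Propositions 2.16 and 2.18]{DV26}. So $S$ and $B$ have support of dimension at most one.

\smallskip
\emph{Step 1. The support of $\HH^0(S)$ contains an irreducible curve $C$ through $x$.}
Let $j$ be minimal with $\HH^j(B)_x\neq0$, and let $c\in\{0,1\}$ be the depth of this module. The non-zero group $\Ext^c(\OO_x,\HH^j(B))$ injects into $\Hom(\OO_x,B[j+c])$. By Lemma~\ref{extremal}(2), $j\geq-1$. By Lemma~\ref{isolated}(1), $x$ is not isolated in $\Supp\HH^0(S)$.

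\smallskip
\emph{Step 2. A finite tower.}
Write $\sHom^0=\HH^0\circ\mathbf R\sHom$. For every $T$, the complex $\mathbf R\sHom(T,S)$ is supported on a curve. The local-to-global spectral sequence therefore identifies $H^1(X,\sHom^0(T,S))$ with the space of locally trivial classes in $\Ext^1(T,S)$.

Put $T_1=S$. Let $T_{n+1}$ be the extension of $T_n$ by $S^{\oplus d_n}$ given by a basis of this space for $T=T_n$. As in Proposition~\ref{tower}, $\hom(T_n,S)=1$ for all $n$. The extensions split near $x$, so
\[
\hom(T_{n+1},\OO_x)\geq\hom(T_n,\OO_x)+d_n.
\]
By Lemma~\ref{extremal}(4), $d_n=0$ for some $n$. Put $T=T_n$. As $T$ is built from $S$ by locally split extensions, $\sHom^0(T,T)$ is an iterated self-extension of $\sHom^0(T,S)$. Hence $H^1(X,\sHom^0(T,T))=0$.

\smallskip
\emph{Step 3. The trace.}
Let $\nu\colon\widetilde C\to X$ be the normalisation of $C$. The quotient of $\nu^*\HH^0(T)$ by its torsion is a non-zero vector bundle. Taking traces on it defines $\sHom^0(T,T)\to\nu_*\OO_{\widetilde C}$. This morphism has cokernel of finite length and kernel supported on a curve, so it is surjective on $H^1$. Thus $\widetilde C$ has genus zero, a contradiction.
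\end{proof}

\section{Further questions}

By Corollary~\ref{regular}, the connectedness problem for Beauville-type surfaces is equivalent to the following.

\begin{question}
Does every stability condition on a Beauville-type surface have at least one stable skyscraper sheaf?
\end{question}

On a regular surface, the constant tower $F_n=\OO_X$ is rigid and bounded. An answer will therefore need more than the existence of a bounded rigid tower.

\begin{question}
Does Theorem~\ref{higher} remain true if only smooth rational curves through $x$ are excluded?
\end{question}

\begin{thebibliography}{LMPSZ}

\bibitem[BB17]{BB17} A.~Bayer and T.~Bridgeland, \emph{Derived automorphism groups of K3 surfaces of Picard rank 1}, Duke Math.~J. \textbf{166} (2017), 75--124.

\bibitem[Bri07]{Bri07} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann.\ of Math. \textbf{166} (2007), 317--345.

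\bibitem[Bri08]{Bri08} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math.~J. \textbf{141} (2008), 241--291.

\bibitem[BM01]{BM01} T.~Bridgeland and A.~Maciocia, \emph{Complex surfaces with equivalent derived categories}, Math.~Z. \textbf{236} (2001), 677--697.

\bibitem[Del25]{Del25} H.~Dell, \emph{Stability conditions on free abelian quotients}, \'Epijournal G\'eom.\ Alg\'ebrique \textbf{9} (2025), Art.~16.

\bibitem[DV26]{DV26} U.~Dutta and N.~Vilches, \emph{Contractibility of stability manifolds of surfaces fibered over curves of positive genus}, arXiv:2612.23461.

\bibitem[FLZ22]{FLZ22} L.~Fu, C.~Li and X.~Zhao, \emph{Stability manifolds of varieties with finite Albanese morphisms}, Trans.\ Amer.\ Math.\ Soc. \textbf{375} (2022), 5669--5690.

\bibitem[HMS08]{HMS08} D.~Huybrechts, E.~Macr\`i and P.~Stellari, \emph{Stability conditions for generic K3 categories}, Compos.\ Math. \textbf{144} (2008), 134--162.

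\bibitem[IU05]{IU05} A.~Ishii and H.~Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J.~Differential Geom. \textbf{71} (2005), 385--435.

\bibitem[Kaw18]{Kaw18} Y.~Kawamata, \emph{On multi-pointed non-commutative deformations and Calabi--Yau threefolds}, Compos.\ Math. \textbf{154} (2018), 1815--1842.

\bibitem[LMPSZ]{LMPSZ} C.~Li, E.~Macr\`i, A.~Perry, P.~Stellari and X.~Zhao, \emph{Stability conditions on products of curves and Hilbert schemes of surfaces}, arXiv:2512.14207.

\bibitem[Nor26]{Nor26} A.~Nordskova, \emph{Disconnected $\mathrm{Stab}(X)$ and infinitely many braid group orbits}, arXiv:2607.25391.

\bibitem[OY26]{OY26} G.~Ouchi and T.~Yoshida, \emph{Disconnectedness of stability manifolds and their geometric loci, and separation of braid orbits of semiorthogonal decompositions}, arXiv:2610.41344.

\bibitem[Rek23]{Rek23} N.~Rekuski, \emph{Contractibility of the geometric stability manifold of a surface}, arXiv:2310.10499.

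\bibitem[TX22]{TX22} R.~Tramel and B.~Xia, \emph{Bridgeland stability conditions on surfaces with curves of negative self-intersection}, Adv.\ Geom. \textbf{22} (2022), 383--408.

\bibitem[Uch21]{Uch21} T.~Uchiba, \emph{On gluing stability conditions on ruled surfaces of positive genus}, Osaka J.\ Math. (2021).

\end{thebibliography}
\end{document}
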